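# Geometric weights are extremal: sharp relations between dyadic $A_\infty$, $L\log L$, Muckenhoupt and Gehring constants in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beznosova and Reznikov proved that dyadic weights on the line satisfy $[w]_{RH_1}\le \log 16\,[w]_{A_\infty}$. We find the exact bound for every value of $[w]_{A_\infty}$ in every dimension, and strengthen the $L\log L$ conclusion to the reverse Hölder inequality with the exact range of exponents and the exact constants. We also obtain the sharp dyadic Gehring lemma, the sharp self-improvement of dyadic $A_p$, and a sharp converse to the Beznosova–Reznikov inequality. All of these follow from one comparison theorem with the geometric distribution.

## 1. Known results

Write $\langle w\rangle_I$ for the average of a weight $w>0$ over $I$. With suprema over the dyadic cubes of $\mathbb R^n$ and $1<p,q<\infty$, put
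$$[w]_{A_p}=\sup_I\langle w\rangle_I\langle w^{-1/(p-1)}\rangle_I^{p-1},\qquad [w]_{A_\infty}=\sup_I\langle w\rangle_Ie^{-\langle\log w\rangle_I},$$
$$[w]_{RH_1}=\sup_I\Big\langle\frac w{\langle w\rangle_I}\log\frac w{\langle w\rangle_I}\Big\rangle_I,\qquad [w]_{RH_q}=\sup_I\frac{\langle w^q\rangle_I^{1/q}}{\langle w\rangle_I}.$$

The main theorem of Beznosova and Reznikov [1] states that, for $n=1$,
$$[w]_{RH_1}\le\log16\,[w]_{A_\infty},$$
and that $\log16$ is the best constant. The related results known to me are as follows.

* Hytönen and Pérez [5] bound the dyadic Fujii–Wilson constant, a different measure of $L\log L$ size, by $e[w]_{A_\infty}$ in all dimensions.
* For classes defined by *all intervals* of the line, sharp results are due to Vasyunin [12], Dindoš and Wall [4], Beznosova and Reznikov [2], and others. A general theory is in [6]. The dyadic classes are larger and have different sharp constants.
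* In the dyadic setting, Melas [8] found the sharp range of integrability of $A_1$ weights. Slavin and Vasyunin [10] found the sharp integral John–Nirenberg inequality.
* For dyadic $A_p$ and $RH_q$ weights, Nikolidakis and Melas [9] and Beznosova and Ode [3] give explicit exponents without claiming sharpness. Stolyarov, Vasyunin and Zatitskiy [11] found sharp bounds for the monotone rearrangement of such weights. Their bounds do not give the sharp exponents, as the example after Theorem B shows.

## 2. New results

Let $\alpha=2^{-n}$. Let $\nu$ be the $\mathbb Z^n$-periodic function equal to $j$ on $[0,2^{-j})^n\setminus[0,2^{-j-1})^n$ for $j\ge0$. Up to normalization, this is the BMO extremizer of [10]. For $h<n\log2$ set
$$w_h=e^{h\nu},\qquad M(h)=\frac{1-\alpha}{1-\alpha e^h},$$
and set $M(h)=\infty$ for $h\ge n\log 2$.

Let $N_\beta$ denote a geometric random variable, $\mathbb P(N_\beta=j)=(1-\beta)\beta^j$ for $j\ge0$, and let $N=N_\alpha$. On each dyadic cube, $\nu$ is either constant or distributed as a constant plus $N$. Hence
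$$[w_h]_{A_p}=M(h)M\big(\tfrac{-h}{p-1}\big)^{p-1},\qquad [w_h]_{A_\infty}=M(h)e^{-\alpha h/(1-\alpha)},$$
$$[w_h]_{RH_1}=\frac{\alpha he^h}{1-\alpha e^h}-\log M(h),\qquad [w_h]_{RH_q}=\frac{M(qh)^{1/q}}{M(h)}.$$

**Theorem A.** *Let $Q>1$, and let $h\in(0,n\log2)$ be the unique solution of $M(h)e^{-\alpha h/(1-\alpha)}=Q$. Suppose $[w]_{A_\infty}\le Q$.*

*(i) We have*
$$[w]_{RH_1}\le\Phi_n(Q):=\frac{\alpha he^h}{1-\alpha e^h}-\log M(h),$$
*with equality for $w_h$. Moreover,*
$$\Phi_n(Q)<C_n(Q-1),\qquad C_n=\frac{2^{n/(2^n-1)}\,n\log2}{1-2^{-n}}=\lim_{Q\to\infty}\frac{\Phi_n(Q)}Q .$$

*(ii) For $1<q<q^*:=(n\log2)/h$ we have $[w]_{RH_q}\le M(qh)^{1/q}/M(h)$, with equality for $w_h$. At the endpoint, $w\in L^{q^*,\infty}_{\rm loc}$, while $w_h\notin L^{q^*}_{\rm loc}$.*

*(iii) If $\Psi\in C^3(0,\infty)$ is convex and $y^2\Psi''(y)$ is nondecreasing, then for every dyadic cube $I$,*
$$\big\langle\Psi(w/\langle w\rangle_I)\big\rangle_I\le\big\langle\Psi(w_h/M(h))\big\rangle_{[0,1)^n}.$$

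Since $C_1=\log16$, part (i) contains the theorem of [1]. For $n=1$, the critical configuration in the proof in [1] corresponds to the first splitting of $w_h$. Thus $\Phi_1$ may be regarded as implicit there, although it is not stated.

Next, order the characteristics as
$$A_p\ (p\text{ increasing}),\qquad A_\infty,\qquad RH_1,\qquad RH_q\ (q\text{ increasing}).$$

**Theorem B.** *Let $\mathsf X$ precede $\mathsf Y$ in this list.*

*(i) For every $Q>[1]_{\mathsf X}$ there is a unique $h>0$ with $[w_h]_{\mathsf X}=Q$, and*
$$[w]_{\mathsf X}\le Q\ \Longrightarrow\ [w]_{\mathsf Y}\le[w_h]_{\mathsf Y}.$$

*(ii) For $h<0$,*
$$[w]_{\mathsf Y}\le[w_h]_{\mathsf Y}<\infty\ \Longrightarrow\ [w]_{\mathsf X}\le[w_h]_{\mathsf X}.$$
*The finite values of $[w_h]_{\mathsf Y}$ for $h<0$ fill the interval $(1,\infty)$ for $A_p$ and $A_\infty$, the interval $(0,\log\frac1{1-\alpha})$ for $RH_1$, and the interval $(1,(1-\alpha)^{1/q-1})$ for $RH_q$.*

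*(iii) Each of the conditions $[w]_{RH_1}<\log\frac1{1-\alpha}$ and $[w]_{RH_q}<(1-\alpha)^{1/q-1}$ implies $[w]_{A_\infty}<\infty$. Both implications fail if $<$ is replaced by $\le$ in the hypothesis.*

The bounds in (i) and (ii) are attained by $w_h$, so they are exact. With $\mathsf X=RH_p$, part (i) is the sharp dyadic Gehring lemma, with critical exponent $(n\log 2)/h$. With $\mathsf Y=A_p$ or $A_\infty$, part (ii) shows that membership in $A_r$ is guaranteed exactly for $r>1+|h|/(n\log2)$. It was observed in [1] that $[w]_{RH_1}$ does not control $[w]_{A_\infty}$ in general. Part (iii) identifies exactly the range in which it does.

**Example.** For $[w]_{A_2}\le Q$, the critical reverse Hölder exponent is
$$\frac{n\log2}{2\operatorname{arsinh}\Big(\frac{2^n-1}{2^{1+n/2}}\sqrt{1-1/Q}\Big)}.$$
For $n=1$ and $Q=2$ this is $1.400\ldots$. The sharp rearrangement bound of [11], followed by the sharp interval result of [12], gives only $\sqrt{17}/3=1.374\ldots$.

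### The general theorem

Now let $\alpha\in(0,1/2]$ be arbitrary. Following [10], an *$\alpha$-tree* on a probability space $(X,\mu)$ is a refining sequence of finite partitions $\mathcal T_0=\{X\},\mathcal T_1,\dots$ that generates the $\sigma$-algebra, and in which each child has at least $\alpha$ times the measure of its parent. The dyadic subcubes of a cube form a $2^{-n}$-tree.

For a real random variable $\xi$, put $m_r(\xi)=r^{-1}\log\mathbb Ee^{r\xi}$ for $r\neq0$, and $m_0(\xi)=\mathbb E\xi$. For real $a\ne b$ define
$$\chi_{a,b}(\xi)=\frac{m_b(\xi)-m_a(\xi)}{b-a}.$$
On the diagonal use the limiting expressions
$$\chi_{a,a}(\xi)=a^{-2}\,\mathbb E\Big[\frac{e^{a\xi}}{\mathbb Ee^{a\xi}}\log\frac{e^{a\xi}}{\mathbb Ee^{a\xi}}\Big]\quad(a\neq0),\qquad\chi_{0,0}(\xi)=\tfrac12\operatorname{Var}\xi .$$
Set $\chi_{a,b}=\infty$ if one of the expectations involved is not absolutely convergent. The quantity $\chi_{a,b}$ is symmetric in $a,b$ and is unchanged when a constant is added to $\xi$.

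Let $[f]_{a,b}=\sup_I\chi_{a,b}(f|_I)$, where $I$ runs over the tree and carries the normalized measure. For $f=\log w$,
$$[f]_{-\frac1{p-1},1}=\tfrac{p-1}p\log[w]_{A_p},\quad [f]_{0,1}=\log[w]_{A_\infty},\quad [f]_{1,1}=[w]_{RH_1},\quad [f]_{q,1}=\frac{\log[w]_{RH_q}}{q-1}.\tag{1}$$

**Theorem C.** *Let $a,b\in\mathbb R$ and $h>0$. Suppose that $[f]_{a,b}\le\chi_{a,b}(hN)<\infty$ on an $\alpha$-tree.*

*(i) Add a constant to $f$ so that $m_a(f)=m_a(hN)$. If $F\in C^3(\mathbb R)$ satisfies*
$$\mathcal LF:=\partial(\partial-a)(\partial-b)F\ge0,\qquad F''(0)\ge aF'(0),\qquad \mathbb E|F(hN)|<\infty,$$
*then $\mathbb EF(f)\le\mathbb EF(hN)$. Also, $\mu(f>\lambda)\le C\alpha^{\lambda/h}$ for all $\lambda$, with $C=C(a,b,h,\alpha)$.*

*(ii) If $a'\ge a$ and $b'\ge b$, then $[f]_{a',b'}\le\chi_{a',b'}(hN)$.*

The case $(a,b)=(0,0)$, $(a',b')=(0,1)$ recovers the John–Nirenberg inequality of [10].

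The proof uses Bellman induction on $\alpha$-trees. The reduction to boundary chords and the passage from two children to many in Lemma 4 follow ideas of [10]. The decomposition of $F$ in Section 5 is the classical one from generalized convexity [7]. The new ingredient is an exact inequality of good-$\lambda$ type, Proposition 5. Its Bellman function is an envelope of affine functions built from *all* geometric laws with the given characteristic.

## 3. Preliminaries

Fix $a,b\in\mathbb R$. Put
$$\varphi_r(x)=\int_0^xe^{ry}\,dy,\qquad G=G_{a,b}=\frac{\varphi_b-\varphi_a}{b-a},\qquad G_{a,a}(x)=\int_0^xye^{ay}\,dy .$$
Then $G(0)=G'(0)=0$ and $G''-aG'=e^{bx}$, and $G'(x)$ has the sign of $x$. In particular, $G(x)>0$ for $x\neq0$. Write $G_+=G1_{(0,\infty)}$ and $G_-=G1_{(-\infty,0)}$.

The functions $1,\varphi_a,G$ form a basis of the translation-invariant space $\ker\mathcal L$. Comparing derivatives of orders $0,1,2$ at $u$ shows that every $V\in\ker\mathcal L$ satisfies
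$$V(x)=V(u)+V'(u)\varphi_a(x-u)+(V''-aV')(u)\,G(x-u).\tag{2}$$

Note that $\chi_{a,b}(\xi)<\infty$ exactly when $\varphi_a(\xi)$ and $G(\xi)$ are integrable. In that case let $u=m_a(\xi)$. Then $\mathbb E\varphi_a(\xi-u)=0$, and
$$\sigma:=\mathbb EG(\xi-u)=\varphi_{b(b-a)}\big(\chi_{a,b}(\xi)\big).\tag{3}$$
Indeed, for $a\ne b$ the expectation equals $\varphi_b(m_b-m_a)/(b-a)$. For $a=b\neq0$, use $G(x)=(xe^{ax}-\varphi_a(x))/a$. For $a=b=0$, use $G(x)=x^2/2$. By (2),
$$z(\xi):=\big(\mathbb E\varphi_a(\xi),\mathbb EG(\xi)\big)=\big(\varphi_a(u),\,G(u)+\sigma e^{bu}\big).\tag{4}$$

### Geometric laws

If $\beta e^{rt}<1$, expanding $\log\frac{1-\beta}{1-\beta e^{rt}}$ gives $m_r(tN_\beta)=\sum_{j\ge1}\beta^j\varphi_r(jt)/j$. Hence, for $t>0$,
$$\chi_{a,b}(tN_\beta)=\sum_{j\ge1}\frac{\beta^j}j\,G(jt).\tag{5}$$
Let $\tau=\max(0,a,b)$. For $x\ge1$ we have $e^{\tau x}\lesssim G(x)\le x^2e^{\tau x}$. Both sides of (5) are therefore finite exactly when $\beta e^{\tau t}<1$. In that region, (5) is smooth and has positive partial derivatives in $\beta$ and $t$. Monotone convergence gives two further facts.

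* For fixed $t$, (5) increases from $0$ to $\infty$ as $\beta$ runs through $(0,e^{-\tau t})$.
* For fixed $\beta$, its finite values fill $(0,\infty)$ if $\max(a,b)\ge0$. If $a,b<0$, then $G(\infty)=1/(ab)$, and the values fill $\big(0,\frac1{ab}\log\frac1{1-\beta}\big)$.

### The domain

Fix $h>0$ with $\varepsilon:=\chi_{a,b}(hN)<\infty$, and put $\sigma_0=\varphi_{b(b-a)}(\varepsilon)>0$. We use $(u,\sigma)$, as in (4), as coordinates on the strip $\varphi_a(\mathbb R)\times\mathbb R$ of the $(x,y)$-plane. Define
$$\delta(u)=(\varphi_a(u),G(u)),\qquad\Gamma(u)=(\varphi_a(u),G(u)+\sigma_0e^{bu}).$$
Both curves are graphs of strictly convex functions. Indeed, along a curve with constant $\sigma$,
$$\frac{d^2y}{dx^2}=e^{(b-2a)u}\big(1+b(b-a)\sigma\big),$$
and $1+b(b-a)\sigma_0=e^{b(b-a)\varepsilon}>0$.

Let $\mathcal C=\{\sigma\ge0\}$ and $\Omega=\{0\le\sigma\le\sigma_0\}$. The sets $\mathcal C$ and $\mathcal C\setminus\Omega$ are convex. By (3), $\chi_{a,b}(\xi)\le\varepsilon$ implies $z(\xi)\in\Omega$.

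Since $G(\cdot-t)\in\ker\mathcal L$, there is an affine function $D_t$ of $(x,y)$ with $D_t(z(\xi))=\mathbb EG(\xi-t)$. By (2),
$$D_t=G(u-t)+\sigma e^{b(u-t)}.\tag{6}$$
Thus $D_t\ge0$ on $\mathcal C$, the function $D_t$ increases with $y$, and $D_t(\Gamma(u+t))=D_0(\Gamma(u))$.

## 4. The Bellman function

For $t>0$ define $\beta(t)\in(0,1)$ by $\chi_{a,b}(tN_{\beta(t)})=\varepsilon$. By (5) and the implicit function theorem, $\beta$ is smooth, $\beta'<0$, and $\beta(h)=\alpha$. Put
$$d(t)=m_a(tN_{\beta(t)})>0,\qquad v(t)=t+d(t),\qquad k(t)=\frac{1-\beta(t)}{\beta(t)},\qquad c=v(h).$$

The variable $\xi=u-d(t)+tN_{\beta(t)}$ has $z(\xi)=\Gamma(u)$. It equals $u-d(t)$ with probability $1-\beta(t)$. Conditioned on the complementary event, it is distributed as $\xi+t$. Therefore
$$\Gamma(u)=(1-\beta(t))\,\delta(u-d(t))+\beta(t)\,\Gamma(u+t).\tag{7}$$

Define the affine functions $\ell_0=D_0$ and $\ell_t=D_t/\beta(t)$ for $t>0$. Applying $\ell_t$ to (7) gives
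$$(\ell_t-\ell_0)(\Gamma(u))=k(t)\,G(u-v(t)).\tag{8}$$

**Lemma 1.** *For $t>0$ we have $v'(t)>0$. The affine function $\dot\ell_t=\partial_t\ell_t$ vanishes on the line through $\Gamma(v(t))$ and $\Gamma(v(t)+t)$. It is positive above this line and negative below it.*

*Proof.* Write $v,k,\beta$ for the values at $t$. From $\ell_t(\delta(u))=G(u-t)/\beta(t)$ we get $\dot\ell_t(\delta(t))=0$. By (8),
$$\dot\ell_t(\Gamma(u))=k'G(u-v)-kv'G'(u-v),\tag{9}$$
which vanishes at $u=v$.

By (7), $\Gamma(v)=(1-\beta)\delta(t)+\beta\Gamma(v+t)$. So $\dot\ell_t$ also vanishes at $\Gamma(v+t)$, which means $k'G(t)=kv'G'(t)$. Since $k'>0$, we obtain $v'>0$.

Near $0$ we have $G(x)\sim x^2/2$ and $G'(x)\sim x$. Hence (9) is negative for $u$ slightly larger than $v$. By strict convexity, such points $\Gamma(u)$ lie below the line, and this determines the signs. ∎

On $\mathcal C$ define
$$\Delta=\sup_{0\le t\le h}(\ell_h-\ell_t).$$
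This function is convex, and $0\le\Delta\le\ell_h$. By (8), $\ell_t\ge\ell_0$ on $\Gamma$, so
$$\Delta(\Gamma(u))=(\ell_h-\ell_0)(\Gamma(u))=\tfrac{1-\alpha}\alpha\,G(u-c).\tag{10}$$

**Lemma 2.** *$\Delta$ vanishes on the vertical segment $[\delta(c),\Gamma(c)]$ and at the points $\delta(u)$ with $h\le u\le c$.*

*Proof.* Fix $t\in[0,h]$ and let $A=\ell_h-\ell_t$. The coefficient of $y$ in $A$ is nonnegative. For $t>0$ this follows from Lemma 1. For $t=0$, (8) shows that $A$ is nonnegative on $\Gamma$ and vanishes there only at $\Gamma(c)$. So $A$ is a positive multiple of the height above the tangent at $\Gamma(c)$.

By (10), $A(\Gamma(c))\le0$. Hence $A\le0$ on the vertical segment, and in particular at $\delta(c)$. Also $A(\delta(h))=-\ell_t(\delta(h))\le0$. Along the convex graph $\delta$, the function $A$ is convex in $x$. Therefore $A(\delta(u))\le0$ for $h\le u\le c$. ∎

**Lemma 3.** *Let $P_1=\Gamma(u_1)$ and $P_2=\Gamma(u_2)$, where $u_1<c<u_2\le u_1+h$. Suppose $P_1=(1-\alpha)P_0+\alpha P_2$ with $P_0\in\mathcal C$. Then*
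$$\Delta(P_1)\le(1-\alpha)\Delta(P_0).$$

*Proof.* Put $\psi(t)=\alpha(\ell_t-\ell_h)(P_2)$. By (8) and (10),
$$(1-\alpha)(\ell_h-\ell_t)(P_0)-\Delta(P_1)=\psi(t)-k(t)G(u_1-v(t)).$$
So it suffices to find $t\in(0,h]$ with
$$k(t)G(u_1-v(t))\le\psi(t).\tag{11}$$

Let $s=u_2-c\in(0,h)$. Formula (7) with $t=h$ gives
$$\Gamma(u_2-h)=(1-\alpha)\delta(s)+\alpha P_2.$$
Apply $\ell_s-\ell_0$ to this identity. By (10), $(1-\alpha)G(s)=\alpha(\ell_h-\ell_0)(P_2)$, so
$$k(s)G(u_2-h-v(s))=-(1-\alpha)G(s)+\alpha(\ell_s-\ell_0)(P_2)=\psi(s).\tag{12}$$

*Case 1: $u_1\le v(s)$.* Then $u_2-h-v(s)\le u_1-v(s)\le0$. Since $G$ decreases on $(-\infty,0]$, (12) gives (11) with $t=s$.

*Case 2: $u_1>v(s)$.* Since $u_1<c=v(h)$, there is $t_0\in(s,h)$ with $v(t_0)=u_1$. The left side of (11) vanishes at $t_0$, so we need only show $\psi(t_0)\ge0$.

For $t\in[s,h]$ we have $u_2>v(t)$. By Lemma 1 and the strict convexity of $\Gamma$, the derivative $\psi'(t)$ has the sign of $u_2-v(t)-t$. This quantity decreases in $t$. So $\psi'$ can change sign only from positive to negative, and $\psi$ attains its minimum on $[s,h]$ at an endpoint. Finally, $\psi(h)=0$, and $\psi(s)\ge0$ by (12). ∎

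Define $H\ge0$ on $\Omega$ by
$$H(z)=\begin{cases}\Delta(z),&u(z)\le c,\\0,&u(z)>c.\end{cases}$$

**Lemma 4.** *Let $z,z_1,\dots,z_J\in\Omega$ and $z=\sum\theta_iz_i$, where $\theta_i\ge\alpha$ and $\sum\theta_i=1$. Then $H(z)\le\sum\theta_iH(z_i)$.*

*Proof. Two points.* Write $z=(1-\theta)z_-+\theta z_+$ with $u(z_-)\le u(z_+)$. If $u(z_+)\le c$, use the convexity of $\Delta$. If $u(z)\ge c$, then $H(z)=0$ by Lemma 2 and the definition of $H$. So assume $u(z)<c<u(z_+)$.

Let $g\ge0$ be the affine function on $[z_-,z_+]$ with $g(z_-)=\Delta(z_-)$ and $g(z_+)=0$. The function $\eta=\Delta-g$ is convex on this segment, and $\eta(z_-)=0$. We must show $\eta(z)\le0$. For this it suffices to find one point of $[z,z_+]$ at which $\eta\le0$.

If the point of $[z,z_+]$ with $u=c$ lies in $\Omega$, it has this property by Lemma 2. Otherwise it lies above $\Gamma$. Then $[z,z_+]$ contains points $P_1=\Gamma(u_1)$ and $P_2=\Gamma(u_2)$ with $u_1<c<u_2$. Put
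$$P_0=P_1-\tfrac\alpha{1-\alpha}(P_2-P_1).$$
Since $z_-=z-\frac\theta{1-\theta}(z_+-z)$ and $\theta\ge\alpha$, we have $P_0\in[z_-,P_1]\subset\mathcal C$.

We claim that $t:=u_2-u_1\le h$. If not, then $\beta(t)<\alpha$. By (7), the point
$$\delta(u_1-d(t))=P_1-\tfrac{\beta(t)}{1-\beta(t)}(P_2-P_1)$$
then lies strictly between $P_0$ and $P_1$. This is impossible for a boundary point of the convex set $\mathcal C$, because $P_0\in\mathcal C$ and $P_1$ is interior to $\mathcal C$.

Lemma 3 therefore applies. Since $g(P_1)\ge(1-\alpha)g(P_0)$, it gives
$$\eta(P_1)\le(1-\alpha)\eta(P_0)\le(1-\alpha)\max\{0,\eta(P_1)\},$$
where the second inequality is convexity on $[z_-,P_1]$. Hence $\eta(P_1)\le0$, as required.

*More points.* Let $J\ge3$ and $z_i'=(z-\theta_iz_i)/(1-\theta_i)\in\mathcal C$. Then
$$z=\sum_i\frac{1-\theta_i}{J-1}\,z_i'.$$
Since $\mathcal C\setminus\Omega$ is convex, some $z_i'$ lies in $\Omega$. Apply the two-point case to $z=\theta_iz_i+(1-\theta_i)z_i'$. Then apply induction to $z_i'$, whose weights $\theta_j/(1-\theta_i)$ are again at least $\alpha$. ∎

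**Proposition 5.** *If $[f]_{a,b}\le\varepsilon$ and $m_a(f)\le c$, then*
$$\mathbb EG_+(f-h)\le\alpha\,\mathbb EG_+(f).$$

*Proof.* Let $B=\ell_h-H$ on $\Omega$. Thus $B=\inf_{0\le t\le h}\ell_t$ where $u\le c$, and $B=\ell_h$ where $u>c$. We first check that
$$B(z)\ge W(u(z)),\qquad\text{where } W(u)=\alpha^{-1}G_+(u-h)+G_-(u).$$
Each $\ell_t$ increases with $y$, so it is enough to consider $z=\delta(u)$.

* For $u\ge h$, we have $H(\delta(u))=0$ by Lemma 2 and the definition of $H$, so equality holds.
* For $0\le u\le h$, we have $W(u)=0\le B(\delta(u))$.
* For $u\le0$, we have $\ell_t(\delta(u))\ge G(u-t)\ge G(u)=W(u)$ for all $t\in[0,h]$.

For $I$ in the tree let $z_I=z(f|_I)\in\Omega$. Let $f_j$ equal $u(z_I)$ on each $I\in\mathcal T_j$. Then $\varphi_a(f_j)=\mathbb E[\varphi_a(f)\mid\mathcal T_j]$, so $f_j\to f$ almost everywhere by martingale convergence. Using $u(z_X)\le c$ and then Lemma 4 repeatedly, we get
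$$\mathbb EG(f)=\ell_0(z_X)\ge B(z_X)\ge\sum_{I\in\mathcal T_j}\mu(I)B(z_I)\ge\mathbb EW(f_j).$$
The function $W$ is continuous and nonnegative, so Fatou's lemma gives $\mathbb EG(f)\ge\mathbb EW(f)$. Subtracting the finite quantity $\mathbb EG_-(f)$ completes the proof. ∎

## 5. Proofs of the theorems

### Proof of Theorem C(i)

We have $m_a(f)=d(h)$. Put
$$U(\lambda)=\mathbb EG_+(f-\lambda),\qquad U_*(\lambda)=\mathbb EG_+(hN-\lambda).$$
The point $z(f)$ lies on the vertical segment below $z(hN)=\Gamma(d(h))$. By (6),
$$\mathbb EG(f-\lambda)\le\mathbb EG(hN-\lambda)\qquad(\lambda\in\mathbb R).\tag{13}$$
For $\lambda\le0$ the right side equals $U_*(\lambda)$, so $U(\lambda)\le U_*(\lambda)$.

For $\lambda\ge0$, we have $m_a(f-\lambda+h)=c-\lambda\le c$. Proposition 5 applied to $f-\lambda+h$ gives
$$U(\lambda)\le\alpha U(\lambda-h).$$
For the same $\lambda$, conditioning on $N\ge1$ gives the equality $U_*(\lambda)=\alpha U_*(\lambda-h)$. By induction on $\lceil\lambda/h\rceil$,
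$$U(\lambda)\le U_*(\lambda)\qquad(\lambda\in\mathbb R).\tag{14}$$
In particular, for integers $j\ge0$,
$$G(h)\,\mu\big(f>(j+1)h\big)\le U(jh)\le\alpha^jU_*(0).$$
This proves the tail bound.

Now let $\kappa=F''(0)-aF'(0)\ge0$. Variation of constants gives
$$F(x)=F(0)+F'(0)\varphi_a(x)+\kappa G(x)+\int_0^xG(x-\lambda)\,\mathcal LF(\lambda)\,d\lambda .$$
For $x<0$ the integral is nonpositive. Thus
$$F(x)\le F(0)+F'(0)\varphi_a(x)+\kappa G(x)+\int_0^\infty G_+(x-\lambda)\,\mathcal LF(\lambda)\,d\lambda,$$
with equality for $x\ge0$, and so with equality at $x=hN$.

Take expectations at $x=f$ and at $x=hN$, and compare term by term. The $\varphi_a$ terms agree by the normalization. The $G$ terms are ordered by (13). The integrals are ordered by (14) and Tonelli's theorem. Hence $\mathbb EF(f)\le\mathbb EF(hN)$, where the left side may be $-\infty$. ∎

### Proof of Theorem C(ii)

We may assume $\chi_{a',b'}(hN)<\infty$. The finiteness criterion after (5) then gives $\chi_{a,b'}(hN)<\infty$. We pass from $(a,b)$ to $(a,b')$ and then to $(a',b')$. By symmetry in the two indices, it suffices to justify the first step.

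Fix an element $I$ of the tree. Restrict $f$ to the $\alpha$-tree rooted at $I$ and normalize it as in (i). The function $F=G_{a,b'}\ge0$ satisfies
$$F''-aF'=e^{b'x}>0,\qquad\mathcal LF=(b'-b)e^{b'x}\ge0.$$
By (i), $\langle G_{a,b'}(f)\rangle_I\le\mathbb EG_{a,b'}(hN)<\infty$.

Now apply (3) and (4) with the pair $(a,b')$. For fixed $u=m_a$, the second coordinate in (4) is a strictly increasing function of $\chi_{a,b'}$. Since $f|_I$ and $hN$ have the same $m_a$, we conclude that $\chi_{a,b'}(f|_I)\le\chi_{a,b'}(hN)$. ∎

### Proof of Theorem B

By (1), the listed characteristics are increasing functions of $[\log w]_{r,1}$, and they are listed in order of increasing $r\in\mathbb R$. Also $[h\nu]_{r,1}=\chi_{r,1}(hN)$.

(i) Existence and uniqueness of $h$ follow from the facts after (5). The implication is Theorem C(ii), applied in each dyadic cube.

(ii) We have $\chi_{a,b}(-\xi)=\chi_{-a,-b}(\xi)$. Apply Theorem C(ii) to $-\log w$, with step $|h|$ and index pairs $(-r,-1)$. The stated ranges follow from (1) and the second fact after (5).

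(iii) The implications follow from (ii), since $[w_h]_{A_\infty}<\infty$ for all $h<0$.

For the endpoint, choose distinct unit dyadic cubes $I_1,I_2,\dots$. Let $w=w_{-j}/M(-j)$ on $I_j$, and $w=1$ elsewhere. Every unit dyadic cube has average $1$. So on a larger dyadic cube, $\langle w\rangle=1$, and $\langle w\log w\rangle$ and $\langle w^q\rangle$ are averages of their values on unit cubes. By the ranges in (ii),
$$[w]_{RH_1}\le\log\tfrac1{1-\alpha},\qquad [w]_{RH_q}\le(1-\alpha)^{1/q-1}.$$
However, $[w]_{A_\infty}\ge(1-\alpha)e^{\alpha j/(1-\alpha)}$ for every $j$, so $[w]_{A_\infty}=\infty$. ∎

### Proof of Theorem A

The exact bounds in (i) and (ii) are Theorem B(i) with $\mathsf X=A_\infty$. Regarding $Q$ and $\Phi_n$ as functions of $h$, we compute
$$\frac{dQ}{dh}=\frac{\alpha(e^h-1)e^{-\alpha h/(1-\alpha)}}{(1-\alpha e^h)^2},\qquad\frac{d\Phi_n}{dh}=\frac{\alpha he^h}{(1-\alpha e^h)^2}.$$
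Therefore
$$\Phi_n'(Q)=\frac h{1-e^{-h}}\,e^{\alpha h/(1-\alpha)}.$$
As $h$ runs through $(0,n\log2)$, this increases strictly from $1$ to $C_n$. Since $\Phi_n(1+)=0$, we get $\Phi_n(Q)<C_n(Q-1)$ and $\Phi_n(Q)/Q\to C_n$.

The weak-type statement is the tail bound of Theorem C(i) with $(a,b)=(1,0)$, because $\alpha^{\lambda/h}=e^{-q^*\lambda}$. The strong endpoint fails for $w_h$ because $M(q^*h)=\infty$.

For (iii), convexity of $\Psi$ shows that both sides are well defined in $(-\infty,\infty]$, and we may assume that the right side is finite. Apply Theorem C(i) on $I$ with
$$(a,b)=(1,0),\qquad f=\log\frac{M(h)\,w}{\langle w\rangle_I},\qquad F(x)=\Psi\Big(\frac{e^x}{M(h)}\Big).$$
With $y=e^x/M(h)$ we have $F''-F'=y^2\Psi''(y)$. This is nonnegative and nondecreasing in $x$, so both differential conditions on $F$ hold. ∎

**Remark.** Every cube is the root of a $2^{-n}$-tree. Hence the upper bounds of Theorems A and B also hold when the characteristics of $w$ are taken over all cubes of $\mathbb R^n$. Sharpness is claimed only for the dyadic characteristics.
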